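# Linear Bandits on Arbitrary Strategy Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

When a bandit problem has too many strategies to try one by one, the attainable regret is decided by the geometry of the strategy set. For Lipschitz payoffs, Kleinberg, Slivkins and Upfal found the governing invariant of every metric space. For linear payoffs no such invariant has been known: on a general set in $\mathbb R^d$, the upper and lower bounds can be a factor $\sqrt d$ apart.

We find the invariant for the hereditary form of the problem, in which the worst case is taken over the subsets of a given set $X$. It is the largest Gaussian width $w^*(X)$ that a subset retains under its best experimental design. For every $X$ and every horizon $T$, the hereditary minimax regret is $\min\{T,\,w^*(X)\sqrt T\}$ up to a factor polylogarithmic in $d$. The same rate holds for adversarial payoffs, up to a further factor $\log T$. The lower bound applies to all adaptive algorithms and rests on a dichotomy for finite sets of vectors.

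## 1 Introduction

A bandit algorithm repeatedly picks a strategy and sees a noisy payoff for that strategy alone. It is judged by its *regret*, the amount by which it falls short of the best strategy. On a very large strategy set it can succeed only if the payoffs of different strategies are related. Two kinds of relation dominate the literature. In the Lipschitz problem, the strategies form a metric space and nearby strategies have similar payoffs. In the linear problem, the strategies are vectors and the expected payoff of $x$ is $\langle\theta,x\rangle$ for an unknown $\theta$.

Kleinberg, Slivkins and Upfal [14] asked for the best regret on a given metric space, and answered with one number, the max-min-covering dimension. Their proof is a dichotomy: a space either decomposes into pieces that an algorithm can handle, or has a subspace in which a needle can be hidden. The journal version [15] asks for further dichotomies of this kind, and for structures that include both the Lipschitz and the linear problem. We study the counterpart of their question for linear payoffs.

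Write $R(S,T)$ for the minimax regret over $T$ rounds on a finite set $S\subset\mathbb R^d$, with expected payoffs in $[-1,1]$ and standard Gaussian noise.

**Prior work.** The classical bounds depend on $S$ only through its dimension and cardinality.

**Theorem 1.1** ([1, 2, 6, 16, 20]). *For every $S\subset \mathbb R^d$ we have $R(S,T)=\tilde O\big(\sqrt{dT\min\{d,\log|S|\}}\big)$. For $T\ge d^2$, the regret is $\Theta(\sqrt{dT})$ on a basis and $\Omega(d\sqrt T)$ on the vertices of the cube.*

This does not locate a given set between $\sqrt{dT}$ and $d\sqrt T$. The general theory of structured bandits leaves the same gap. For linear payoffs, the decision-estimation coefficient [8, 9] certifies a lower bound of order at most $\sqrt{dT}$, while its upper bounds involve the logarithm of the number of models or strategies. The recent general lower bound for kernel bandits [17] is also of the $\sqrt{dT}$ type, with the information gain in the role of $d$.

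A sharper upper bound uses the *Gaussian width*
$$
w(S)=\inf_\lambda\ \mathbb E\max_{x\in S}\langle g,\Sigma_\lambda^{-1/2}x\rangle,\qquad \Sigma_\lambda=\mathbb E_{x\sim\lambda}\,xx^\top .
$$
Here $g$ is a standard Gaussian vector and $\lambda$ ranges over *designs*, that is, distributions on $S$. Such widths were brought into best-arm identification by Katz-Samuels, Jain, Karnin and Jamieson [12], and into regret minimization by Wagenmaker, Katz-Samuels and Jamieson [24].

Maiti, Xu and Jamieson [18] showed that the width is necessary for *non-adaptive* identification. They also found a set on which adaptive sampling beats it by a polynomial factor, by exploiting the fact that a norm is cheaper to estimate than a direction. To our knowledge, no general lower bound in terms of the width has been proved for adaptive algorithms.

**Our results and techniques.** We address two questions.

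(i) Which geometric property of a set of vectors determines its regret?

(ii) Does the answer change when the payoffs are adversarial?

Regret is not monotone in the strategy set. If we add to $S$ the vertices of a large enough cross-polytope, the old strategies become irrelevant and the regret drops to $O(\sqrt{dT})$. We therefore attach to a set $X$ its *hereditary* regret $\sup_S R(S,T)$, where $S$ ranges over the finite subsets of $X$. This is the guarantee one needs when $X$ is a catalogue and any part of it may be the part on offer. The same step is standard in discrepancy theory [19], and the invariant of [14] is also a supremum over subspaces. The corresponding geometric quantity is
$$
w^*(X)=\sup\{w(S):\ S\subseteq X\text{ finite}\}.
$$

**Theorem 1.2.** *Let $X$ span $\mathbb R^d$, $d\ge2$, and let $w^*=w^*(X)$. There are absolute constants $c,C>0$ such that:*

*(a) every finite $S\subseteq X$ satisfies $R(S,T)\le C\min\{T,\,w^*\sqrt T\}$ for all $T$;*

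*(b) some finite $S\subseteq X$ satisfies $R(S,T)\ge c\min\{T,\,w^*\sqrt T\}/\log^6(2d)$ for all $T$.*

Part (a) is a variation on the elimination methods of [12, 24]. The main contribution is part (b). It uses a single subset for all horizons, and its loss depends neither on $T$ nor on the size of $X$.

To see the obstacle, let $X$ be a union of balls in orthogonal subspaces, with the signal hidden in one of them. An adaptive algorithm finds the right ball by estimating norms, and learns a direction only there. To defeat this, we plant an equally strong signal in *every* ball, and thin each ball to a sparse set of available strategies. In one ball the signal points at an available strategy. In the others it points at a strategy that has been removed. An algorithm cannot tell the two cases apart without learning much of the signal.

A general set contains no balls, so we introduce substitutes called *haystacks*. We prove that a set either contains enough orthogonal haystacks for this construction, or is covered, at every level, by few translates of a low-dimensional subspace. In the second case its width is small. The same covering answers question (ii).

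**Theorem 1.3.** *Let $X$ be as above and let $S\subseteq X$ be finite. Suppose an oblivious adversary chooses a different $\theta_t$ for each round. Then some algorithm has regret at most $Cw^*\sqrt T\,\log^4(2d)\log(dT)$ against the best fixed strategy.*

Thus the stochastic and the adversarial hereditary regret agree, up to logarithms, on every strategy set.

**Discussion.** Our characterization is hereditary. It does not determine $R(X,T)$ when $X$ is much easier than its hardest subset, and that question remains open. We have not optimized the powers of the logarithms. An algorithm here is an abstract decision rule, and we make no claims about running time.

**Extensions.** We give matching bounds for metric families of linear problems, a structure that contains both the Lipschitz and the linear problem. We also give two sets with comparable dimension and log-cardinality whose hereditary regrets differ polynomially.

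### 1.1 Preliminaries

**Definition 1.4.** Let $S\subset\mathbb R^d$ be finite and $b\in(0,1]$. An *instance* is a vector $\theta$ with $|\langle\theta,x\rangle|\le b$ on $S$. In round $t$ an algorithm picks $x_t\in S$ and observes $y_t=\langle\theta,x_t\rangle$ plus independent standard Gaussian noise. Its regret is $\mathbb E\sum_{t\le T}\max_{x\in S}\langle\theta,x-x_t\rangle$. The minimax regret is $R_b(S,T)$, and $R=R_1$.

Inverses are taken within the span of $S$, and the designs in the definition of $w(S)$ are those invertible there. The width is invariant under invertible linear maps. We write $P_E$ for the orthogonal projection onto $E$. Distances *modulo $E$* are distances after projection onto $E^\perp$. Throughout, $\ell=\lfloor\log_2d\rfloor+1$, and $c,C$ denote absolute constants.

We use Gaussian concentration, the Sudakov–Fernique comparison and the sub-Gaussian maximal inequality [3, 23], together with the following facts.

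- **(F1)** A finite set spanning a space of dimension $m$ has a design with $x^\top\Sigma_\lambda^{-1}x\le m$ at all its points [13]. We call it a *G-design*.
- **(F2)** If $x^\top\Sigma_\lambda^{-1}x\le2d$ on the support of $\lambda$ and $N\ge Cd\ell$, then some $N$ points of the support, with repetitions, satisfy $\sum_i x_ix_i^\top\succeq N\Sigma_\lambda/2$. This follows from the matrix Chernoff bound [22].
- **(F3)** For every finitely supported probability measure $\nu$ on $\mathbb R^d$ and every $N$, there is an empirical measure $\hat\nu$ on $N$ points of its support such that $|\hat\nu(U)-\nu(U)|\le C_*d/\sqrt N$ for every set $U$ defined by one quadratic inequality. Here $C_*\ge1$ is absolute. This is the Vapnik–Chervonenkis bound [23] for a class of dimension $O(d^2)$.
- **(F4)** $\mathbb E_{\nu'}f\le \mathrm{KL}(\nu'\|\nu)+\log\mathbb E_\nu e^f$. In particular, if $f$ is sub-Gaussian under $\nu$ with variance proxy $\sigma^2$, then $(\mathbb E_{\nu'}f-\mathbb E_\nu f)^2\le2\sigma^2\,\mathrm{KL}(\nu'\|\nu)$ [3].
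- **(F5)** If $S$ is a basis of $\mathbb R^d$, $d\ge2$, then $R_b(S,T)\ge c\min\{bT,\sqrt{dT}\}$ [2, 16].

**Outline of the paper.** Section 2 proves Theorem 1.2(a). Section 3 develops the lower bound and the dichotomy, and proves Theorem 1.2(b). Section 4 contains Theorem 1.3 and the extensions.

## 2 The upper bound: elimination by width

We first record the range of $w^*$.

**Claim 2.1.** $c\sqrt{d\ell}\le w^*\le d$.

*Proof.* A G-design gives $w(S)\le\sqrt d\,\mathbb E\|g\|\le d$. For the lower bound, take a basis inside $X$ and change coordinates to make it the standard basis. The width under $\lambda$ is then $\mathbb E\max_ig_i/\sqrt{\lambda_i}$. More than $d/2$ of the weights $\lambda_i$ are at most $2/d$, so this expectation is at least $c\sqrt{d\ell}$. ∎

**Algorithm 2.2.** Start with $S_0=S$. Phase $k=0,1,\dots$ lasts $N_k=2^k\lceil Cd\ell\rceil$ rounds and proceeds as follows.

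1. Let $\lambda$ be the average of a G-design for $S_k$ and a design for $S_k$ of width at most $2w^*$.
2. Play the $N_k$ strategies given by (F2), and compute the least-squares estimate $\hat\theta$ from this phase.
3. Let $S_{k+1}$ consist of the strategies in $S_k$ whose estimated payoff is within $\tau_k$ of the largest, where
$$
\tau_k=\Big(8w^*+4\sqrt{2d\log(eT/N_k)}\Big)\big/\sqrt{N_k}.
$$

*Proof of Theorem 1.2(a).* Consider a completed phase, condition on $S_k$, and put $Z_k=\max_{x,x'\in S_k}\langle\hat\theta-\theta,x-x'\rangle$. The error $\hat\theta-\theta$ is Gaussian with covariance at most $2\Sigma_\lambda^{-1}/N_k$. Hence $\mathbb EZ_k\le8w^*/\sqrt{N_k}$, and each term in the maximum has variance at most $16d/N_k$. Gaussian concentration gives
$$
\mathbb E\big[Z_k\mathbf 1\{Z_k>\tau_k\}\big]\le C\tau_kN_k/T.
$$

If $Z_k\le\tau_k$, a best strategy of $S_k$ survives. In any case the empirically best one survives, and it is within $Z_k$ of the best. So the best available payoff decreases in this phase by at most $Z_k\mathbf 1\{Z_k>\tau_k\}$. Moreover, every survivor is within $\tau_k+Z_k$ of the best strategy of $S_k$. Summing over the completed phases, the regret is at most
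$$
2N_0+\sum_k\Big(2N_k(\tau_k+\mathbb EZ_k)+C\tau_kN_k\Big)\le Cd\ell+C(w^*+\sqrt d)\sqrt T .
$$
If $T\ge (w^*)^2$, this is $O(w^*\sqrt T)$ by Claim 2.1. Otherwise we use the trivial bound $2T$. ∎

## 3 The optimal performance on a given set

Section 3.1 turns orthogonal haystacks into a lower bound. Section 3.2 shows how to find a haystack. Section 3.3 shows that a set without enough haystacks has small width.

### 3.1 Lower bound from haystacks

**Definition 3.1.** Given $n>0$, put $\gamma=1/(128\ell)$ and $\beta=2\ell/n$. An *$n$-haystack* in a Euclidean space is a pair $(\nu,F)$. Here $\nu$ is a probability measure whose support is finite and has diameter at most 1, and $F$ is a subspace of dimension $m\ge1$. With $\bar x$ the mean of $\nu$ and $u(x)=P_F(x-\bar x)$, we require:

- **(H1)** $\mathbb E_\nu\|u\|^2\ge\gamma$;
- **(H2)** $\mathbb E_\nu\exp\langle u,v\rangle\le\exp(\beta\|v\|^2/4)$ for every vector $v$;
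- **(H3)** $\mathbb E_\nu\exp(\|P_Gu\|^2/\beta)\le\exp\big(2\dim G/(m\beta)\big)$ for every subspace $G\subseteq F$.

Informally, a random point has substantial length in $F$. Unless one has about $n$ nats of information on the point, one can neither guess its direction nor find a much smaller subspace that holds it.

Expanding (H2) at $v=0$, and applying Jensen's inequality to (H3) with $\dim G=1$, we get
$$
\mathrm{Cov}(u)\preceq(\beta/2)P_F,\qquad \mathrm{Cov}(u)\preceq(2/m)P_F. \tag{1}
$$
The first bound and (H1) give $m\ge2\gamma/\beta$.

**Theorem 3.2.** *There is an absolute constant $C_0\ge1$ with the following property. Let $n\ge C_0\ell^4$, and let $(\nu_1,F_1),\dots,(\nu_h,F_h)$ be $n$-haystacks in a space of dimension at most $d$. Suppose the $F_i$ are pairwise orthogonal, with total dimension $M$. Then the union of the supports contains a set $S$ such that*
$$
R_b(S,T)\ge c\,\ell^{-3}\min\{bT,\sqrt{nMT}\}\qquad\text{for all }b,T.
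$$

The rest of this subsection proves Theorem 3.2. Write $m_i,\bar x_i,u_i$ for the objects attached to haystack $i$, and let $P_i=P_{F_i}$ and $F=\bigoplus_iF_i$. The symbol $\operatorname{avg}$ denotes the average over $i$ with weights $m_i/M$. Put
$$
\kappa=\beta^{-1/2},\quad N=\lceil e^{\kappa^2\gamma^2/10^4}\rceil,\quad B=N^{1/4},\quad \delta=\gamma/200,\quad \zeta=C_*d/\sqrt N .
$$
Since $\kappa^2\gamma^3=n/(2^{22}\ell^4)$, a large enough $C_0$ ensures
$$
\kappa^2\gamma^3\ge64,\quad N\ge2d,\quad B\zeta\le\delta,\quad 1/\log B\le\delta,\quad \log N\le2\kappa^2\gamma^2/10^4 .
$$

**The subset.** Let $\hat\nu_i$ be the $N$-point approximation of $\nu_i$ given by (F3). Let $S$ be the union of the supports of the $\hat\nu_i$. Then $|S|\le dN$.

**The instances.** Let $\Pi$ be the projection onto the orthogonal complement of $\bar x_1,\dots,\bar x_h$, and put $\phi(x)=P_F\Pi x$. On the support of $\nu_i$ we have $\Pi x=\Pi(x-\bar x_i)$, so $\|\phi(x)\|\le1$.

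Under a reference law $\mathbb P_0$, draw independently a standard Gaussian $g$ in $F$ and a point $p_j\sim\nu_j$ for each $j$. Set
$$
\xi=g+\kappa\sum_ju_j(p_j),\qquad \theta=s\,\Pi\xi,\qquad
s=\frac1\kappa\min\Big\{\frac b2,\ \sqrt{\frac{M\delta\log B}{2T}}\Big\}.
$$
The expected payoff of $x$ is $s\langle\xi,\phi(x)\rangle$. The law $\mathbb P_i$ is the same, except that $p_i\sim\hat\nu_i$. Thus under $\mathbb P_i$ the point $p_i$, the needle, is an available strategy.

Our prior is $\operatorname{avg}\mathbb P_i$. It occasionally violates the payoff bound $b$, which we correct at the end. Since the prior is fixed, we may assume that the algorithm is deterministic.

**Claim 3.3.** $\operatorname{avg}\mathbb E_i\langle\xi,\phi(p_i)\rangle\ge0.86\,\kappa\gamma$.

*Proof.* The vector $\xi-\kappa u_i(p_i)$ has mean zero and is independent of $p_i$. So the $i$-th term equals $\kappa\int\langle u_i,\phi\rangle\,d\hat\nu_i$. The integrand is a quadratic polynomial with values in $[-1,1]$. By (F3), replacing $\hat\nu_i$ by $\nu_i$ changes the integral by at most $2\zeta\le0.01\gamma$.

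On the support of $\nu_i$,
$$
\langle u_i,\phi\rangle=\langle u_i,\Pi(x-\bar x_i)\rangle\ge\|u_i\|^2-\|(I-\Pi)u_i\| .
$$
The projection $I-\Pi$ has rank at most $h$, and every $m_i$ is at least $2\gamma\kappa^2$. By (1),
$$
\operatorname{avg}\mathbb E_{\nu_i}\|(I-\Pi)u_i\|^2\le\frac2M\sum_i\operatorname{tr}\big((I-\Pi)P_i\big)\le\frac{2h}M\le\frac1{\gamma\kappa^2}\le\frac{\gamma^2}{64}.
$$
By (H1) and Cauchy–Schwarz, the average of the integrals is at least $\gamma-\gamma/8-0.01\gamma$. ∎

Next we bound what the algorithm learns. For a fixed $i$, let $z$ consist of the observations $y_1,\dots,y_T$ and the points $(p_j)_{j\ne i}$. Let $\Lambda_z(x)$ be the density of the law of $z$ given $p_i=x$, relative to the law of $z$ under $\mathbb P_0$. Let $I_i=\mathbb E_0\log\Lambda_z(p_i)$ be the mutual information between $p_i$ and $z$ under $\mathbb P_0$. It is finite because $\nu_i$ has finite support.

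**Claim 3.4.** *For each $z$, the function $\log\Lambda_z$ is a polynomial of degree at most two in $x$. Moreover, $\operatorname{avg}I_i\le\delta\log B$.*

*Proof.* Let $\Phi$ be the matrix with rows $s\,\phi(x_t)^\top$. Its $t$-th row is a function of $y_1,\dots,y_{t-1}$. Given all the $p_j$, integrate out $g$. The density of the observation vector $y$ is then the Gaussian density with mean $\kappa\Phi\sum_ju_j(p_j)$ and covariance $I+\Phi\Phi^\top$, evaluated at $y$, with $\Phi=\Phi(y)$. This proves the first assertion.

Compare this law of $y$ with the one obtained by replacing $u_i(p_i)$ by zero. Under both, $y_t$ is Gaussian given the past, with the same variance. By the Cholesky factorization of $I+\Phi\Phi^\top$, the squared differences of the conditional means, divided by the conditional variances, sum along every path to $\kappa^2u_i^\top Au_i$, where
$$
A=\Phi^\top(I+\Phi\Phi^\top)^{-1}\Phi,\qquad 0\preceq A\preceq I,\qquad \operatorname{tr}A\le s^2T .
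$$
Mutual information is at most the average divergence from any fixed reference law. The chain rule therefore gives
$$
I_i\le\tfrac12\kappa^2\,\mathbb E_0\big[u_i(p_i)^\top Au_i(p_i)\big]. \tag{2}
$$

Now condition on $z$. This fixes $A$, and $p_i$ has the posterior law $\nu'=\Lambda_z\nu_i$. By (F4) and (H3), every subspace $G\subseteq F_i$ satisfies
$$
\mathbb E_{\nu'}\|P_Gu_i\|^2\le\beta\,\mathrm{KL}(\nu'\|\nu_i)+2\dim G/m_i .
$$
Write $P_iAP_i=\int_0^1P_{G(r)}\,dr$, where $G(r)$ is spanned by the eigenvectors with eigenvalue above $r$. Integrating over $r$ and averaging over $z$, we get
$$
\mathbb E_0[u_i^\top Au_i]\le\beta I_i+2\,\mathbb E_0\operatorname{tr}(AP_i)/m_i .
$$
Since $\kappa^2\beta=1$, inequality (2) yields $I_i\le2\kappa^2\,\mathbb E_0\operatorname{tr}(AP_i)/m_i$. The $F_i$ are orthogonal, so
$$
\operatorname{avg}I_i\le2\kappa^2s^2T/M\le\delta\log B. \qquad ∎
$$

This bound concerns $\mathbb P_0$, and we need to transfer it to $\mathbb P_i$. The idea is that of soft covering [11]. However, the algorithm knows $\hat\nu_i$ and may tailor its queries to it, so we need the uniform approximation (F3).

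**Claim 3.5.** *For each round $t$, $\operatorname{avg}\mathbb E_i\langle u_i(p_i),\phi(x_t)\rangle\le0.16\,\gamma$.*

*Proof.* The joint law of $(p_i,z)$ is $\nu_i(dx)\Lambda_z(x)\mathbb P_0(dz)$ under $\mathbb P_0$. Under $\mathbb P_i$ it is the same with $\hat\nu_i$ in place of $\nu_i$. For each $z$,
$$
\Lambda_z\mathbf 1\{\Lambda_z\le B\}=\int_0^B\big(\mathbf 1\{\Lambda_z>r\}-\mathbf 1\{\Lambda_z>B\}\big)\,dr .
$$
By Claim 3.4, each set on the right is defined by one quadratic inequality. So the integrals of this function against $\nu_i$ and $\hat\nu_i$ differ by at most $2B\zeta\le2\delta$. Writing $\Lambda=\Lambda_z(p_i)$, we obtain
$$
\mathbb P_i(\Lambda>B)\le\mathbb P_0(\Lambda>B)+2\delta\le\frac{I_i+1}{\log B}+2\delta .
$$
The last step is Markov's inequality, together with $\mathbb E_0(\log\Lambda)_-\le1/e$. Hence $\operatorname{avg}\mathbb P_i(\Lambda>B)\le4\delta$.

Given $z$, consider the half-space $U=\{x:\langle u_i(x),\phi(x_t)\rangle\ge\gamma/8\}$. By (H2), $\nu_i(U)\le e^{-\kappa^2\gamma^2/64}\le\zeta$. By (F3), $\hat\nu_i(U)\le2\zeta$. Therefore
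$$
\mathbb P_i(p_i\in U,\ \Lambda\le B)\le2B\zeta\le2\delta .
$$
Altogether $\operatorname{avg}\mathbb P_i(p_i\in U)\le6\delta$. The inner product never exceeds 1, so its average expectation is at most $\gamma/8+6\delta\le0.16\gamma$. ∎

*Proof of Theorem 3.2.* Let $Y_i=\max_{x\in S}|\langle\xi-\kappa u_i(p_i),\phi(x)\rangle|$. By (H2) and the orthogonality of the $F_j$, each inner product here is sub-Gaussian with variance proxy $3/2$. Hence
$$
\mathbb E_iY_i^2\le3\big(\log(2|S|)+1\big)\le9\log N\le0.0018\,\kappa^2\gamma^2 .
$$
In particular, $\mathbb E_iY_i\le0.05\,\kappa\gamma$.

Under $\mathbb P_i$ the strategy $p_i$ is available, and the payoff of $x_t$ is at most $sY_i+s\kappa\langle u_i(p_i),\phi(x_t)\rangle$. By Claims 3.3 and 3.5, the expected regret in each round is at least
$$
(0.86-0.16-0.05)\,s\kappa\gamma=0.65\,s\kappa\gamma .
$$

All payoffs on $S$ have absolute value at most $s(Y_i+\kappa)$. So $\theta$ is a legitimate instance when $Y_i\le\kappa$. When $Y_i>\kappa$, the regret in a round is at most $4sY_i^2/\kappa$, and this case contributes less than $0.01\,s\kappa\gamma$ to the expectation. It follows that $R_b(S,T)\ge Ts\kappa\gamma/2$. Finally, $\delta\log B\ge cn/\ell^4$, so the definition of $s$ gives the stated bound. ∎

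*Remark.* The proof uses only that $x_t$ is a function of the observations. The same set is therefore hard for identifying a good strategy, even when exploration is free.

### 3.2 Finding a haystack

Any large separated set contains a haystack. We find it by fitting an affine subspace with a penalty on its dimension, and reading (H2) and (H3) off the optimality of the fit. The derivation of (H2) resembles the optimality conditions of rate-distortion theory [5].

**Lemma 3.6.** *Let $n\ge2\ell$, and let $E$ be a subspace of a Euclidean space of dimension at most $d$. Let $Y$ be a finite set of diameter at most 1. Suppose $|Y|>e^n$ and all distances between points of $Y$ modulo $E$ exceed $1/4$. Then there is an $n$-haystack $(\nu,F)$ with $\nu$ supported on $Y$ and $F\perp E$.*

*Proof.* We construct nested sets $Y_k$ and nested affine subspaces $H_k$, starting from $Y_0=Y$ and $H_0=E^\perp$. Let $\pi_k$ be the orthogonal projection onto $H_k$, and let $d_k=\dim H_k$.

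Suppose $d_k\ge1$. Choose an affine subspace $H\subseteq H_k$ that maximizes
$$
\mathcal Z(H)=\exp\Big(-\frac{2\dim H}{d_k\beta}\Big)\cdot\frac1{|Y_k|}\sum_{x\in Y_k}\exp\Big(-\frac{\operatorname{dist}(\pi_kx,H)^2}{\beta}\Big).
$$
A maximizer exists by compactness, since $\mathcal Z$ tends to zero as $H$ recedes. A single point $\pi_kx$ already achieves $\mathcal Z\ge e^{-1/\beta}$. Consequently $\dim H\le d_k/2$, and the average in the formula is at least $e^{-1/\beta}$.

Let $F$ be the space of directions of $H_k$ that are orthogonal to $H$. Let $u(x)\in F$ be the vector from the nearest point of $H$ to $\pi_kx$. Let $\nu$ be the probability measure on $Y_k$ proportional to $\exp(-\|u(x)\|^2/\beta)$.

For $v\in F$, the inequality $\mathcal Z(H+v)\le\mathcal Z(H)$ reads
$$
\mathbb E_\nu\exp\big((2\langle u,v\rangle-\|v\|^2)/\beta\big)\le1 .
$$
This is (H2) after rescaling $v$. It also forces $\mathbb E_\nu u=0$, so that $u(x)=P_F(x-\bar x)$. For a subspace $G\subseteq F$, the inequality $\mathcal Z(H+G)\le\mathcal Z(H)$ reads
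$$
\mathbb E_\nu\exp(\|P_Gu\|^2/\beta)\le\exp\big(2\dim G/(d_k\beta)\big).
$$
This gives (H3), because $\dim F\le d_k$.

If (H1) holds as well, we are done. Otherwise put $H_{k+1}=H$ and $Y_{k+1}=\{x\in Y_k:\|u(x)\|^2\le2\gamma\}$. Then $\nu(Y_{k+1})\ge1/2$, while each point has mass at most $e^{1/\beta}/|Y_k|$. So $|Y_{k+1}|\ge\frac12e^{-1/\beta}|Y_k|$.

Suppose (H1) never holds. The dimension at least halves at each step, so $H_k$ is a single point for some $k\le\ell$. At that time $|Y_k|>e^n\,2^{-\ell}e^{-n/2}>1$. By Pythagoras' theorem, each $x\in Y_k$ has $\pi_0x$ within distance $\sqrt{2\gamma\ell}=1/8$ of that point. Two points of $Y$ are then within $1/4$ modulo $E$, a contradiction. ∎

### 3.3 The dichotomy

We now describe the structure that is present when haystacks are scarce. Give the span of a finite set $S$ the Euclidean norm in which a G-design $\lambda_0$ for $S$ has $\Sigma_{\lambda_0}=I$. In this norm $\|x\|\le\sqrt d$ on $S$, and every instance has $\|\theta\|\le1$.

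**Definition 3.7.** A *$(Q,\eta)$-chain* for $S$ consists of successively finer partitions $\mathcal P_0=\{S\},\mathcal P_1,\dots,\mathcal P_\ell$ and subspaces $E_0=\operatorname{span}S,E_1,\dots,E_\ell=\{0\}$ such that:

- every cell of $\mathcal P_j$ has diameter at most $\eta$ modulo $E_j$;
- $\dim(E_{j-1})\cdot\log|\mathcal P_j|\le Q$ for $j=1,\dots,\ell$.

**Theorem 3.8.** *Let $X\subseteq\mathbb R^d$ and $W\ge\ell^2\sqrt{C_0d}$. At least one of the following holds.*

*(a) Some finite $S\subseteq X$ has $R_b(S,T)\ge c\,\ell^{-3}\min\{bT,W\sqrt T\}$ for all $b,T$.*

*(b) For every $\eta\in(0,1]$, every finite $S\subseteq X$ has a $(4k^2W^2,\eta)$-chain, where $k=\lceil\log_2(2\sqrt d/\eta)\rceil$.*

*Proof.* Assume that (a) fails. Then no linear image of $X$ contains a set satisfying the bound in (a). Indeed, we could choose one preimage of each strategy and pull back the instances.

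Fix a finite $S\subseteq X$ and an integer $D\in[1,d]$. Put $n=W^2/D$, so that $n\ge C_0\ell^4$.

*One scale.* Suppose a linear map sends each cell of a partition of $S$ to a set of diameter at most 1. Work in the image, and start with $E=\{0\}$. Repeat the following step while $\dim E<D$. If some cell has more than $e^n$ points whose pairwise distances modulo $E$ exceed $1/4$, apply Lemma 3.6 to these points and replace $E$ by $E\oplus F$.

If $\dim E$ reached $D$, we would have orthogonal $n$-haystacks of total dimension at least $D$. Theorem 3.2 would then give the bound in (a). So the process stops with $\dim E\le D-1$ and no such cell. Taking a maximal separated set in each cell, we split the cell into at most $e^n$ parts, each of diameter at most $1/2$ modulo $E$.

*All scales.* Start from the trivial partition, whose only cell has diameter at most $2\sqrt d$. Apply the previous step $k$ times. Each time, project away the subspace found so far and rescale. This yields a subspace of dimension at most $k(D-1)$ and a partition into at most $e^{kW^2/D}$ cells, each of diameter at most $\eta$ modulo that subspace.

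*The chain.* Do this for $D_j=2^{\ell-j}$, $j=1,\dots,\ell$. Let $E_j$ be the resulting subspace, and let $\mathcal P_j$ be the common refinement of the first $j$ partitions. Then $E_\ell=\{0\}$, $\dim E_{j-1}\le2kD_j$, and $\log|\mathcal P_j|\le2kW^2/D_j$. ∎

**Lemma 3.9.** *If $S$ has a $(Q,1)$-chain, then $w(S)\le C\ell^{3/2}(\sqrt Q+\sqrt d)$.*

*Proof.* Choose a representative in every cell, and let $r_j(x)$ be the representative of the cell of $\mathcal P_j$ that contains $x$. Put $e_j(x)=P_{E_{j-1}}\big(r_j(x)-r_{j-1}(x)\big)$. The discarded component has norm at most 1, and so does $x-r_\ell(x)$. Hence
$$
x=r_0+\sum_{j=1}^\ell e_j(x)+v(x),\qquad\|v(x)\|\le\ell+1 .
$$

The function $e_j$ takes at most $|\mathcal P_j|$ values. Take a G-design on these values, and let $V_j$ be its second-moment matrix. Each value comes from a pair of points of $S$. Let $\lambda_j$ be the law of a random member of a pair drawn from this design. Then $V_j\preceq8\Sigma_{\lambda_j}+2I$.

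Let $\lambda$ be the average of $\lambda_0,\dots,\lambda_\ell$. We have $I\preceq(\ell+1)\Sigma_\lambda$ and $V_j\preceq8(\ell+1)\Sigma_\lambda$. By (F1),
$$
\|\Sigma_\lambda^{-1/2}e_j(x)\|^2\le8(\ell+1)\dim E_{j-1}.
$$
By the Gaussian maximal inequality, level $j$ contributes at most $4\sqrt{(\ell+1)Q}$ to the width. The constant $r_0$ contributes nothing. By Cauchy–Schwarz, $v$ contributes at most $(\ell+1)^{3/2}\sqrt d$. ∎

*Proof of Theorem 1.2(b).* We prove, more generally, that some finite $S\subseteq X$ satisfies
$$
R_b(S,T)\ge c\,\ell^{-6}\min\{bT,\,w^*\sqrt T\}\qquad\text{for all }b,T. \tag{3}
$$
Let $W=c'w^*/\ell^{5/2}$ for a small absolute constant $c'$. If $W<\ell^2\sqrt{C_0d}$, then $w^*\le C\ell^{9/2}\sqrt d$, and a basis inside $X$ satisfies (3) by (F5).

Otherwise Theorem 3.8 applies. Suppose alternative (b) holds. With $\eta=1$, Lemma 3.9 gives $w(S)\le C\ell^{5/2}W\le w^*/2$ for every finite $S\subseteq X$. This contradicts the definition of $w^*$. So alternative (a) holds, and it implies (3). ∎

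## 4 Extensions and examples

### 4.1 Adversarial payoffs

Now an adversary fixes $\theta_1,\dots,\theta_T$ in advance, with $|\langle\theta_t,x\rangle|\le1$ on $S$. The noise is as before, and regret is measured against the best fixed strategy $x^*$.

We use minimax duality as in [4], and the information-ratio analysis of Thompson sampling [21]. Compressed and chained versions of that analysis appear in [7, 10]. The new input is the chain from Theorem 3.8.

*Proof of Theorem 1.3.* Take $W=C\ell^3w^*$ with $C$ large. By Claim 2.1, Theorem 3.8 applies. Its alternative (a) contradicts Theorem 1.2(a) for $T\ge W^2$. So $S$ has a $(Q,\eta)$-chain with
$$
\eta=1/(T\sqrt d),\qquad \sqrt Q\le C\ell^3w^*\log(dT).
$$

A randomized algorithm is specified by the probabilities of strategy sequences as functions of the observations. These specifications form a convex, weak\*-compact subset of $L^\infty$. On this set, the regret against a fixed payoff sequence is affine and continuous. By Sion's minimax theorem, it suffices to bound the Bayesian regret for each finitely supported prior on sequences. We use Thompson sampling, which draws $x_t$ from the posterior law of $x^*$.

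Fix a round $t$, and let all expectations be conditional on the past. Let $J_j$ be the cell of $\mathcal P_j$ that contains $x^*$. Put
$$
\theta^j=\mathbb E[\theta_t\mid J_j],\qquad x^j=\mathbb E[x^*\mid J_j],\qquad \Sigma=\mathbb E\,x^*x^{*\top}=\mathbb E\,x_tx_t^\top .
$$
Write $\Delta\theta^j=\theta^j-\theta^{j-1}$ and $\Delta x^j=x^j-x^{j-1}$. Martingale increments are orthogonal and $\|x^*-x^\ell\|\le\eta$. So the regret in this round is
$$
\mathbb E\langle\theta_t,x^*\rangle-\langle\theta^0,x^0\rangle\le\eta+\sum_{j=1}^\ell\mathbb E\langle\Delta\theta^j,\Delta x^j\rangle .
$$

Both $x^j$ and $x^{j-1}$ lie in the convex hull of one cell of $\mathcal P_{j-1}$. Hence $e=P_{E_{j-1}}\Delta x^j$ is within $\eta$ of $\Delta x^j$. The matrix $V=\mathbb E\,ee^\top$ has rank at most $\dim E_{j-1}$, and $V\preceq2\Sigma+2\eta^2I$. Apply Cauchy–Schwarz in the geometry of $V$, and use $\|\Delta\theta^j\|\le2$. This gives
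$$
\mathbb E\langle\Delta\theta^j,\Delta x^j\rangle\le\sqrt{2\dim E_{j-1}\cdot\mathbb E\big[(\Delta\theta^j)^\top\Sigma\,\Delta\theta^j\big]}+C\eta\sqrt d .
$$

Given $x_t$, the observation $y_t$ is sub-Gaussian with variance proxy 2. Also, $x_t$ is independent of the payoff sequence. By orthogonality and (F4),
$$
\mathbb E\big[(\Delta\theta^j)^\top\Sigma\,\Delta\theta^j\big]\le\mathbb E\langle\theta^j-\theta^0,x_t\rangle^2\le4\,I\big(J_j;\,x_t,y_t\big).
$$
By the chain rule, these conditional mutual informations have expected sum over $t$ at most $\log|\mathcal P_j|$. One more application of Cauchy–Schwarz bounds the total regret by $\ell\sqrt{8QT}+C\ell$. ∎

*Remark.* In particular, Thompson sampling meets this bound for every finitely supported prior, without knowing the chain.

### 4.2 Metric families of linear problems

Let $(L,Z)$ be a metric space whose largest $\varepsilon$-separated subset has $\Theta(\varepsilon^{-\alpha})$ points, for $\varepsilon\in(0,1]$. Let $X$ be as in Theorem 1.2.

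A strategy set is now a finite set $\mathcal S\subseteq Z\times X$. The pair $(z,x)$ has expected payoff $\langle\theta_z,x\rangle\in[-1,1]$, where each $\theta_z$ is unknown. The only link between different values of $z$ is that
$$
v(z)=\max\{\langle\theta_z,x\rangle:(z,x)\in\mathcal S\}
$$
is 1-Lipschitz where it is defined. One strategy for each $z$ gives the Lipschitz problem, and a single $z$ gives the linear problem.

**Theorem 4.1.** *For $T\ge(w^*)^2$, the supremum over $\mathcal S$ of the minimax regret is*
$$
(w^*)^{2/(\alpha+2)}\;T^{(\alpha+1)/(\alpha+2)},
$$
*up to factors polylogarithmic in $dT$ and constants depending on the metric space.*

*Proof.* Let $X^{(N)}$ be the union of $N$ copies of $X$ in orthogonal subspaces. We claim that
$$
\sqrt N\,w^*\le w^*(X^{(N)})\le Cw^*\sqrt{N\log(2N)}. \tag{4}
$$
For the first inequality, take $N$ copies of the same subset. Any design gives some copy weight at most $1/N$. For the second, weight the occupied copies equally, and in each use the design from step 1 of Algorithm 2.2. The maximum within a copy then has mean $O(w^*\sqrt N)$ and variance proxy $O(dN)$. The maximal inequality and Claim 2.1 complete the proof of (4).

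Put $\varepsilon=((w^*)^2/T)^{1/(\alpha+2)}$. For the upper bound, restrict $z$ to a maximal $\varepsilon$-separated subset of the domain of $v$. This costs at most $\varepsilon T$ and leaves a subset of $X^{(N)}$ with $N=O(\varepsilon^{-\alpha})$. Apply Theorem 1.2(a).

For the lower bound, place the $N$ copies at $N=\Theta(\varepsilon^{-\alpha})$ points that are $\varepsilon$-separated. Apply (3) to $X^{(N)}$ with $b=\varepsilon/2$. All such instances satisfy the Lipschitz condition. Since $w^*\sqrt{NT}=\Theta(\varepsilon T)$, both bounds are of order $\varepsilon T$ up to logarithms. ∎

### 4.3 Example: dimension and cardinality do not determine the regret

Let $\mathcal N$ be a $\frac12$-net of the unit sphere in $\mathbb R^m$ with $e^{\Theta(m)}$ points. Consider
$$
X_1=\{e_1,\dots,e_{m^2}\}\times\mathcal N,\qquad X_2=\mathcal N^{(m)},
$$
where the $e_i$ are the standard basis vectors. Both sets have dimension $d=\Theta(m^2)$ and $e^{\Theta(m)}$ points. Theorem 1.1 gives $\tilde O(d^{3/4}\sqrt T)$ for both.

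Partition any subset of $X_1$ first by its first factor and then into singletons. This gives a chain with $Q=O(m^2\log m)$. By Lemma 3.9, $w^*(X_1)=\tilde O(\sqrt d)$.

Every design on $\mathcal N$ has $\operatorname{tr}\Sigma_\lambda=1$. Its width is therefore at least
$$
\tfrac12\mathbb E\|\Sigma_\lambda^{-1/2}g\|\ge c\sqrt{\operatorname{tr}\Sigma_\lambda^{-1}}\ge cm .
$$
By (4), $w^*(X_2)\ge cd^{3/4}$. For $T\ge d^{3/2}$, the hereditary regret is thus $\tilde\Theta(\sqrt{dT})$ on $X_1$ and $\tilde\Theta(d^{3/4}\sqrt T)$ on $X_2$.
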